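\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}
\newcommand{\dist}{\operatorname{dist}}

\title{Relations between generators of ideals\\ in separable Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Grauert and Remmert from 1971, no infinite-dimensional, commutative, complex Banach algebra is Noetherian. In 1976, McVoy and Rubel turned to the much weaker condition of coherence, which asks only that each finitely-generated ideal be finitely presented. They found that $H^\infty$ of the disc is coherent, whereas the disc algebra is not; since then, many further function algebras have been shown, class by class, not to be coherent. We shall prove the general theorem: every separable, commutative, coherent Banach algebra is finite dimensional. The main step does not need commutativity, and it also shows that no infinite-dimensional, separable $C^*$-algebra or group algebra is coherent. It rests on a Schwarz lemma for holomorphic families of closed subspaces of a Banach space.

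\smallskip
(2020) Subject classification: Primary 46J20; Secondary 46H10, 13E15, 16P70.
\end{abstract}

\section{Introduction}

\subsection{Notation}
All linear spaces and algebras are complex. We write $D(s,r)$ for the open disc in $\C$ with centre $s$ and radius $r$, and $\D=D(0,1)$. For Banach spaces $E$ and $F$, the bounded linear operators from $E$ to $F$ form the space $\B(E,F)$; we set $\B(E)=\B(E,E)$, with identity $I_E$.

Let $A$ be a unital Banach algebra, with identity $1$. The spectrum of $a\in A$ is $\sigma(a)$, and $\operatorname{rad}A$ is the Jacobson radical. The $k\times m$ matrices over $A$ form the space $\M_{k,m}(A)$. The norm of such a matrix, or of an element of the left module $A^m$, is the sum of the norms of its entries. For $x,b\in A^k$, we set
$$
x\cdot b=x_1b_1+\cdots+x_kb_k\,.
$$
For $q\in\M_{k,m}(A)$, $a\in A^m$, and $x\in A^k$, the matrix products $qa\in A^k$ and $xq\in A^m$ satisfy $x\cdot(qa)=(xq)\cdot a$. The left ideal generated by the entries of $a$ is $\langle a\rangle=\{y\cdot a:y\in A^m\}$. The $k$-fold Cartesian product of a subset $S$ of $A$ is $S^{(k)}$.

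The \emph{module of relations} of $a\in A^m$ is $\{y\in A^m:y\cdot a=0\}$; it is a closed submodule of $A^m$. The algebra $A$ is \emph{left coherent} if this module is finitely generated for each $m\in\N$ and each $a\in A^m$. Generation is always meant in the algebraic sense, and we drop the word `left' when $A$ is commutative. By a theorem of Chase \cite{Ch}, each of the following conditions is equivalent to left coherence:
\begin{itemize}
\item the left annihilator of each element, and the intersection of any two finitely-generated left ideals, is finitely generated;
\item each product of flat right $A$-modules is flat.
\end{itemize}

\subsection{Noetherian and coherent Banach algebras}
Grauert and Remmert \cite{GR} showed that commutative, Noetherian Banach algebras have finite dimension. Commutativity was removed by Sinclair and Tullo \cite{ST}, and Boudi \cite{Bo} showed that countable generation of the closed left ideals suffices. In the commutative case, one need only look at maximal ideals. This is due to Ferreira and Tomassini \cite{FT}; a short proof is given by Dales and \.Zelazko in \cite[\S3]{DZ}.

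\begin{theorem}\label{FT}
A commutative, unital Banach algebra whose maximal ideals are all finitely generated has finite dimension.\qed
\end{theorem}

In each of these results, the hypothesis concerns ideals that are not presented to us by finitely many elements. Coherence is a condition of another kind: it concerns only the solutions of one linear equation in finitely many unknowns. Every left Noetherian ring is left coherent, but so are all valuation domains, all von Neumann regular rings, all free algebras, and polynomial algebras in any number of variables. See \cite{Gl} for the commutative theory.

Coherence alone does not force a Banach algebra to be finite dimensional, for McVoy and Rubel \cite{MR} proved that $H^\infty(\D)$ is coherent. They also proved that the disc algebra is not. Non-coherence was later established for the following algebras, among others:
\begin{itemize}
\item the ball and polydisc algebras in at least three variables, by Amar \cite{Am};
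\item the analytic Wiener algebra, by Mortini and von Renteln \cite{MvR}, and its analogues on polydiscs, by Mortini and Sasane \cite{MS};
\item the algebras $A(\overline\Omega)$ of smoothly bounded, strictly pseudoconvex domains, by Hickel \cite{Hi};
\item the algebras of continuous functions on spaces that are not basically disconnected, by Neville \cite{Ne}.
\end{itemize}
The most general earlier theorem that we know is that of Mortini \cite{Mo}: if $K\subset\C^n$ is compact and its polynomial hull has no isolated points, then no uniform algebra between $P(K)$ and $C(K)$ is coherent. Its proof uses peak points, bounded approximate identities, and interpolation by Blaschke products.

All the algebras of holomorphic functions in the above list, and those in Mortini's theorem, are separable. Our main result is that this fact is enough.

\begin{theorem}\label{main}
Let $A$ be a separable, commutative, unital Banach algebra which is coherent. Then $A$ is finite dimensional.
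\end{theorem}

Thus, for separable algebras, the theorem of Grauert and Remmert holds with `coherent' in place of `Noetherian'. Nothing is assumed about semisimplicity, zero divisors, or approximate identities. For example, the theorem applies to separable algebras of quasi-analytic functions, and to radical convolution algebras with an identity adjoined.

The plan of the proof is as follows. Take a finitely-generated left ideal $J=\langle a\rangle$, and adjoin to $a$ a further tuple $b$ of elements of $\overline J$. Coherence and separability imply that the module of relations of $(b,a)$ is nearly constant as $b$ ranges over a set of the second category. A Schwarz lemma turns this into a bound on derivatives, from which we compute the relations exactly for one tuple $b$. So far, commutativity plays no role, and we draw some non-commutative consequences in \S2.3. In the commutative case, if $J$ were not closed, then the computation would give free submodules of all finite ranks inside a fixed finitely-generated module, which is impossible.

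We do not settle the question whether every separable, semisimple, left coherent Banach algebra is finite dimensional; see the end of \S2. Nor do we treat the conjecture on maximal left ideals that is stated in \cite{DZ}.

\section{The general case}

\subsection{Holomorphic families of subspaces}
Let $K$ and $L$ be closed subspaces of a Banach space $F$. The \emph{gap} $\theta(K,L)$ is the least $\delta\geq0$ such that
$$
\dist(z,L)\leq\delta\nm z\quad(z\in K)\qquad\text{and}\qquad \dist(z,K)\leq\delta\nm z\quad(z\in L)\,.
$$

The subspaces that we shall meet need not be complemented, and so we cannot describe them by projections. We use instead the familiar device of covering them by a space $\ell^1(\Gamma)$; compare \cite{Le}. Fix $K$, let $\Gamma$ be its closed unit ball, set $E=\ell^1(\Gamma)$, and let $Q\in\B(E,F)$ send the basis vector with index $\gamma$ to $\gamma$. Then $\nm Q\leq1$, and each $z\in K$ has the form $Qe$ with $\nm e=\nm z$. An operator on $E$ is specified by an arbitrary bounded family of images of the basis vectors, and its norm is the supremum of their norms.

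\begin{lemma}\label{lift}
Suppose that $\theta(K,L)\leq1/32$, and that $S\in\B(E,L)$ satisfies $\nm{S-Q}\leq1/8$. Then each $z\in L$ has the form $Se$ with $\nm e\leq2\nm z$. Hence each $W\in\B(E,L)$ has the form $S\Theta$, where $\Theta\in\B(E)$ and $\nm\Theta\leq2\nm W$.
\end{lemma}

\begin{proof}
Choose $e_1\in E$ with $\nm{z-Qe_1}\leq\nm z/16$ and $\nm{e_1}\leq17\nm z/16$. Then $z-Se_1$ belongs to $L$ and has norm at most $\nm z/4$. Repeat the process with this remainder, and sum the resulting series. For the last clause, apply the first to the image under $W$ of each basis vector.
\end{proof}

The point of the next theorem is that its estimate does not depend on $T$.

\begin{theorem}\label{schwarz}
There is an absolute constant $\delta>0$ with the following property. Let $K$ and $K_0$ be closed subspaces of a Banach space $F$, and let $T:\D\to\B(F)$ be a holomorphic map with invertible values and with $T(0)=I_F$. Set $K_t=T(t)K_0$, and suppose that
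$$
\theta(K_t,K)\leq\delta\quad(t\in\D)\,.
$$
Then, for each $z\in K_0$, there is a holomorphic map $u:D(0,1/4)\to F$ such that $u(t)\in K_t$ for each $t$, such that $u(0)=z$, and such that $\nm{u'(0)}\leq\nm z$.
\end{theorem}

\begin{proof}
We take $\delta\leq1/32$; its value will be fixed in step (3). Let $E$ and $Q$ be as above. An \emph{$\varepsilon$-frame} on an open disc contained in $\D$ is a holomorphic map $U$ from that disc to $\B(E,F)$ such that, for each $t$,
$$
U(t)E\subset K_t\qquad\text{and}\qquad\nm{U(t)-Q}\leq\varepsilon\,.
$$

(1) \emph{For each sufficiently small $\rho>0$, there is a $(1/8)$-frame on $D(s,\rho)$ whenever $|s|\leq1/2$.}

Choose $S\in\B(E,K_s)$ with $\nm{S-Q}\leq2\delta\leq 1/16$, and set $U(t)=T(t)T(s)^{-1}S$. It remains to note that $T(t)T(s)^{-1}\to I_F$ as $t-s\to0$, uniformly for $|s|\leq1/2$.

\smallskip
(2) \emph{If there is a $(1/8)$-frame on $D(s,4r)$, then there is a $4\delta$-frame on $D(s,r)$.}

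Let $U$ be the given frame, set $\zeta=(t-s)/(4r)$, and write
$$
U(t)-Q=\sum_{j=0}^\infty U_j\zeta^j\,.
$$
Let $\pi:F\to F/K$ be the quotient map. Then $\pi Q=0$ and $\nm{\pi U(t)}\leq9\delta/8$. By Cauchy's estimates, $\nm{U_j}\leq1/8$ and $\nm{\pi U_j}\leq9\delta/8$. Working with one basis vector at a time, we can therefore write $U_j=QH_j+R_j$, where $H_j\in\B(E)$, $R_j\in\B(E,F)$, and
$$
\nm{R_j}\leq2\delta\,,\qquad\nm{H_j}\leq\frac18+2\delta\leq\frac3{16}\,.
$$
For $|\zeta|<1/4$, the sums $H=\sum H_j\zeta^j$ and $R=\sum R_j\zeta^j$ satisfy $\nm H\leq1/4$ and $\nm R\leq8\delta/3$. Since $U=Q(I_E+H)+R$, the map
$$
U(I_E+H)^{-1}=Q+R(I_E+H)^{-1}
$$
is a $4\delta$-frame on $D(s,r)$.

\smallskip
(3) \emph{Let $\Delta$ be the closure of $D(s,8r)$. If there is a $4\delta$-frame on $D(s',r)$ for each $s'\in\Delta$, then there is a $(1/8)$-frame on $D(s,8r)$.}

After an affine change of variable, $s=0$ and $r=1$. Fix, once and for all, finitely many points $s_\alpha\in\Delta$ and smooth functions $\chi_\alpha\geq0$, with compact support in $D(s_\alpha,1)$, whose sum is $1$ near $\Delta$. The number $\Lambda=\sup\sum_\alpha|\partial\chi_\alpha/\partial\bar t\,|$ is an absolute constant. Let $U_\alpha$ be a $4\delta$-frame on $D(s_\alpha,1)$, and define, on $\Delta$,
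$$
S=\sum_\alpha\chi_\alpha U_\alpha\,,\qquad
W=\frac{\partial S}{\partial\bar t}=\sum_\alpha\frac{\partial\chi_\alpha}{\partial\bar t}\,U_\alpha
=\sum_\alpha\frac{\partial\chi_\alpha}{\partial\bar t}\,(U_\alpha-Q)\,.
$$
Both $S(t)$ and $W(t)$ map $E$ into $K_t$. Further, $\nm{S(t)-Q}\leq4\delta$ and $\nm{W(t)}\leq\omega$, where $\omega=4\Lambda\delta$.

We \emph{claim} that $W=S\Theta$ for a continuous map $\Theta:\Delta\to\B(E)$ which is bounded by $4\omega$. Indeed, take $t_0\in\Delta$. By Lemma \ref{lift}, $W(t_0)=S(t_0)\Theta_0$ for some $\Theta_0$ with $\nm{\Theta_0}\leq2\omega$, and then $\nm{W(t)-S(t)\Theta_0}\leq\omega/2$ for $t$ near $t_0$. A partition of unity gives a continuous map $\Theta_1$, bounded by $2\omega$, such that $W-S\Theta_1$ is bounded by $\omega/2$. This remainder is continuous, and its value at $t$ again maps $E$ into $K_t$. We repeat the construction and sum the series to obtain the claim.

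The Cauchy transform
$$
(\mathcal C\Phi)(t)=\frac1\pi\int_\Delta\frac{\Phi(\tau)}{t-\tau}\,d\lambda(\tau)\,,
$$
where $\lambda$ is area measure, is an operator of norm at most $16$ on $C(\Delta,\B(E))$, and $\partial(\mathcal C\Phi)/\partial\bar t=\Phi$ on $D(0,8)$ in the sense of distributions. We now fix $\delta>0$ so that
$$
4\delta+576\Lambda\delta\leq1/8\,.
$$
The operator $G\mapsto\mathcal C(\Theta G)$ has norm at most $256\Lambda\delta<1/2$, and so there is a continuous map $G:\Delta\to\B(E)$ with $G=I_E-\mathcal C(\Theta G)$ and $\nm{G(t)-I_E}\leq512\Lambda\delta$. We have
$$
\frac{\partial(SG)}{\partial\bar t}=WG-S\Theta G=0\,,
$$
and so $SG$ is holomorphic on $D(0,8)$ by Weyl's lemma. Its value at $t$ maps $E$ into $K_t$, and $\nm{SG-Q}\leq4\delta+576\Lambda\delta\leq1/8$. Thus $SG$ is the required frame.

\smallskip
(4) \emph{The conclusion.} Consider the statement that there is a $(1/8)$-frame on $D(s,\rho)$ whenever $|s|\leq1/2-2\rho$. By (1), it holds for $\rho=2^{-n}$ when $n$ is large. By (2) and (3), with $r=\rho/4$, it passes from $\rho$ to $2\rho$ whenever $\rho\leq1/8$. Hence it holds for $\rho=1/4$, and so there is a $(1/8)$-frame $U$ on $D(0,1/4)$.

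By Lemma \ref{lift}, $z=U(0)e$ for some $e\in E$ with $\nm e\leq2\nm z$. Set $u(t)=U(t)e$. Cauchy's estimate for $U-Q$ gives $\nm{U'(0)}\leq1/2$, and so $\nm{u'(0)}\leq\nm z$.
\end{proof}

\subsection{Modules of relations}
Throughout this subsection, $A$ is a separable, unital, left coherent Banach algebra, and $\delta$ is the constant of Theorem \ref{schwarz}. We fix $k,m\in\N$, a tuple $a\in A^m$, and a linear subspace $V$ of $\M_{k,m}(A)$. We set $J=\langle a\rangle$, and denote by $B$ the closure in $A^k$ of $Va=\{qa:q\in V\}$.

Set $F=A^k\times A^m=A^{k+m}$. For $b\in B$, define
$$
K(b)=\{(x,y)\in F:x\cdot b=y\cdot a\}\,.
$$
This is the module of relations of $(b,-a)$, and so it is closed and finitely generated. For $q\in V$, define $N_q\in\B(F)$ by $N_q(x,y)=(0,xq)$. Then $I_F+N_q$ has inverse $I_F-N_q$, and
\begin{equation}\label{shear}
K(b+qa)=(I_F+N_q)K(b)\quad(b\in B,\ q\in V)\,.
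\end{equation}

The following lemma is the only place where separability is used.

\begin{lemma}\label{category}
There exist $h\in B$, $q_0\in V$, $\rho>0$, and a closed subspace $K$ of $F$ such that $\theta(K(b),K)\leq\delta$ whenever $\nm{b-q_0a}<2\rho$ and $b=h/n+qa$ for some $n\in\N$ and $q\in V$.
\end{lemma}

\begin{proof}
Take $b\in B$. By the open mapping theorem, after multiplying a set of generators by a large scalar, we obtain $z_1(b),\dots,z_{r(b)}(b)\in K(b)$ such that each $z\in K(b)$ has the form $\sum c_iz_i(b)$, where $c_i\in A$ and $\sum\nm{c_i}\leq\nm z$. If $r(b)=r(b')$, then
$$
\theta(K(b),K(b'))\leq\max_i\nm{z_i(b)-z_i(b')}\,.
$$
Each space $F^r$ is separable. It follows that $B$ is covered by countably many sets of the form
$$
S_K=\{b\in B:\theta(K(b),K)\leq\delta\}\,,
$$
where $K$ is a closed subspace of $F$. By Baire's theorem, we can fix $K$ so that $S_K$ is not meagre in $B$.

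We \emph{claim} that $S_K$ has the Baire property. The set $\{(b,z):z\in K(b)\}$ is closed in $B\times F$. Hence the set of those $b$ for which some $z\in K(b)$ satisfies $\dist(z,K)>\delta\nm z$ is the projection of a Borel set, and so it is analytic. Next, let $(v_i)$ be a dense sequence in $K$. The second half of the condition that $\theta(K(b),K)\leq\delta$ says that, for all $i,j\in\N$, there exists $z\in K(b)$ with $\nm{z-v_i}<\delta\nm{v_i}+1/j$; this also defines an analytic set. Thus $S_K$ is a difference of two analytic sets. Analytic sets have the Baire property \cite[Theorem 21.6]{Ke}, and so the claim holds.

It follows that there is an open ball $\Omega$ in $B$ such that $\Omega\setminus S_K$ is meagre. We may suppose that $\Omega$ has centre $q_0a$, where $q_0\in V$; let its radius be $2\rho$. Let $V_0$ be a countable, dense subset of $V$. Each map $h\mapsto h/n+qa$ is a homeomorphism of $B$, and so there exists $h\in B$ such that
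$$
h/n+qa\notin\Omega\setminus S_K\quad(n\in\N,\ q\in V_0)\,.
$$

Now suppose that $b=h/n+qa\in\Omega$, where $q\in V$, and choose $q_j\in V_0$ with $q_j\to q$. Then $h/n+q_ja\in S_K$ for large $j$. By (\ref{shear}), this means that
$$
\theta\bigl((I_F+N_{q_j-q})K(b),K\bigr)\leq\delta\,.
$$
Since $N_{q_j-q}\to0$ in $\B(F)$, we obtain $\theta(K(b),K)\leq\delta$.
\end{proof}

We can now give the central result of this section.

\begin{theorem}\label{generic}
Let $A$, $a$, $J$, and $B$ be as above, and set
$$
X=\{x\in A^k:x\cdot g\in J\ \text{for each}\ g\in B\}\,.
$$
Then:

{\rm (i)} $X$ is a closed submodule of $A^k$;

{\rm (ii)} there is a constant $C$ such that, for each $x\in X$ and $g\in B$, there exists $w\in A^m$ with $x\cdot g=w\cdot a$ and $\nm w\leq C\nm x\nm g$;

{\rm (iii)} there exists $h\in B$ with $X=\{x\in A^k:x\cdot h\in J\}$, and $X$ is finitely generated.
\end{theorem}

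\begin{proof}
Take $h$, $q_0$, $\rho$, and $K$ as in Lemma \ref{category}. Set $X_h=\{x\in A^k:x\cdot h\in J\}$, and let $Y$ be the closure of $X_h$. Set $C_0=2+\nm{q_0}$ and $C_1=C_0^2/\rho$.

We \emph{claim} that, given $x\in X_h$, $g\in Va$, and $\varepsilon>0$, there exist $w\in A^m$ and $x'\in X_h$ such that
\begin{equation}\label{step}
x\cdot g=w\cdot a+x'\cdot h\,,\qquad\nm w\leq C_1\nm x\nm g\,,\qquad\nm{x'}\leq\varepsilon\nm x\nm g\,.
\end{equation}
By homogeneity, we may suppose that $\nm x=1$ and $\nm g=\rho$. Write $g=qa$ and $x\cdot h=y\cdot a$, where $q\in V$ and $y\in A^m$. Choose $n\in\N$ with
$$
\nm h/n<\rho\,,\qquad\nm y/n\leq1\,,\qquad C_0/n\leq\varepsilon\rho\,,
$$
and define
$$
b_t=q_0a+h/n+tg\quad(t\in\D)\,.
$$
By Lemma \ref{category}, $\theta(K(b_t),K)\leq\delta$ for each $t\in\D$, and, by (\ref{shear}), we have $K(b_t)=(I_F+tN_q)K(b_0)$. The element $z=(x,\,xq_0+y/n)$ belongs to $K(b_0)$, and $\nm z\leq C_0$. Theorem \ref{schwarz} gives a holomorphic map $u(t)=(x(t),y(t))$ with $u(0)=z$ and
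$$
x(t)\cdot b_t=y(t)\cdot a\quad(|t|<1/4)\,,
$$
whose derivative $(x_1,y_1)$ at $0$ has norm at most $C_0$. Differentiating the last equation at $0$, we see that $x\cdot g+x_1\cdot b_0=y_1\cdot a$, that is,
$$
x\cdot g=(y_1-x_1q_0)\cdot a-(x_1/n)\cdot h\,.
$$
Set $w=y_1-x_1q_0$ and $x'=-x_1/n$, so that $\nm w\leq C_0^2=C_1\rho$ and $\nm{x'}\leq\varepsilon\rho$. Since $x\cdot g=(xq)\cdot a\in J$, we have $x'\cdot h\in J$, and so $x'\in X_h$. The claim is proved.

Fix $\varepsilon>0$ with $4\varepsilon\nm h\leq1/2$, and take $x\in Y$ and $g\in B$. We can write $x=\sum_i\xi_i$ and $g=\sum_j\gamma_j$, where $\xi_i\in X_h$, $\gamma_j\in Va$, $\sum\nm{\xi_i}\leq2\nm x$, and $\sum\nm{\gamma_j}\leq2\nm g$. We apply (\ref{step}) to each pair $(\xi_i,\gamma_j)$ and sum. This gives $w\in A^m$ and $x'\in Y$ with
\begin{equation}\label{step2}
x\cdot g=w\cdot a+x'\cdot h\,,\qquad\nm w\leq4C_1\nm x\nm g\,,\qquad\nm{x'}\leq4\varepsilon\nm x\nm g\,.
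\end{equation}
Now apply (\ref{step2}) to the pair $(x',h)$. We obtain $x'\cdot h=w'\cdot a+x''\cdot h$, where $\nm{w'}\leq2C_1\nm x\nm g$, $x''\in Y$, and $\nm{x''}\leq\nm{x'}/2$. Continuing in this way, we find that
$$
x\cdot g=(w+w'+w''+\cdots)\cdot a\,,
$$
where the series converges in $A^m$ to an element of norm at most $8C_1\nm x\nm g$.

In particular, $Y\subset X$. Trivially $X\subset X_h\subset Y$, and so these three modules coincide. This gives (i), (ii), and the first part of (iii). Finally, $X_h$ is the image of the finitely-generated module $K(h)$ under the projection onto $A^k$.
\end{proof}

\subsection{Non-commutative algebras}
The results of this subsection are not needed for Theorem \ref{main}.

\begin{corollary}\label{square}
Let $A$ be a separable, unital, left coherent Banach algebra, let $V$ be a commutative, unital subalgebra of $A$, and take $a\in V$. Then there is a constant $C$ such that, for all $f,g\in\overline{Va}$, we have $fg=wa$ for some $w\in A$ with $\nm w\leq C\nm f\nm g$.
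\end{corollary}

\begin{proof}
Apply Theorem \ref{generic} with $k=m=1$. For each $g\in\overline{Va}$, we have $ag=ga\in Aa$, and so $a\in X$. Since $X$ is a closed left ideal, it contains $\overline{Va}$. Now use clause (ii).
\end{proof}

\begin{theorem}\label{nc}
Let $A$ be a separable, unital, left coherent Banach algebra.

{\rm (i)} For each power-bounded element $u$ of $A$, the averages
$$
M_n=\frac1n(1+u+\cdots+u^{n-1})
$$
converge in norm.

{\rm (ii)} There is no sequence $(c_n)$ in $A$ such that $c_ic_j=0$ whenever $i\neq j$ and $c_n^5\neq0$ for each $n\in\N$.
\end{theorem}

\begin{proof}
(i) Let $V$ be the algebra of polynomials in $u$, and set $a=1-u$. The elements $1-M_n$ form a bounded sequence in $Va$. By Corollary \ref{square}, $(1-M_n)^2=w_na$ for a bounded sequence $(w_n)$ in $A$. Set $P_n=1-(1-M_n)^2=M_n(2-M_n)$. Since $aM_j\to0$, we have
$$
P_j-P_nP_j=w_naP_j\to0\quad\text{as }j\to\infty\,,
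$$
uniformly in $n$. As $P_nP_j=P_jP_n$, the sequence $(P_n)$ is Cauchy; let its limit be $P$. Then $Pa=0$, and so $PM_j=P$. Hence
$$
M_j-P=(1-P)M_j=w_jaM_j+(P_j-P)M_j\to0\,.
$$

(ii) Assume that there is such a sequence, with $\nm{c_n}=1$, say. Let $V$ be the closed, unital subalgebra that it generates, set $\varepsilon_n=2^{-n}\nm{c_n^5}$, and set $a=\sum\varepsilon_nc_n$. Then $c_n^2=c_na/\varepsilon_n\in Va$. By Corollary \ref{square}, $c_n^4=w_na$, where $\nm{w_n}\leq C$. Thus $c_n^5=\varepsilon_nw_nc_n^2$, and so $1\leq2^{-n}C$ for each $n\in\N$, which is absurd.
\end{proof}

\begin{corollary}
The following algebras, with an identity adjoined where necessary, are not left coherent:

{\rm (i)} each separable, infinite-dimensional $C^*$-algebra;

{\rm (ii)} $L^1(G)$, for each infinite, second countable, locally compact group $G$.
\end{corollary}

\begin{proof}
(i) Such an algebra has a self-adjoint element with infinite spectrum. The continuous functional calculus gives a sequence of non-zero, pairwise orthogonal, positive elements, and Theorem \ref{nc}(ii) applies.

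(ii) Assume that the algebra is left coherent, and let $u\in L^1(G)$ be a strictly positive function with integral $1$. By Theorem \ref{nc}(i), there is a probability measure $P$ on $G$ with $u\star P=P$. Take a non-zero function $f\geq0$ in $C_0(G)$, and set $\varphi=P\star f$. Then $\varphi$ is a non-zero, non-negative element of $C_0(G)$, and $u\star\varphi=\varphi$. Evaluating this equation at a point where $\varphi$ attains its maximum, we see that $\varphi$ is constant. Hence $G$ is compact. By the Peter--Weyl theorem, $L^1(G)$ now contains infinitely many non-zero, pairwise orthogonal idempotents, contrary to Theorem \ref{nc}(ii).
\end{proof}

One cannot simply delete the word `commutative' from Theorem \ref{main}. The following triangular algebra, which is well known in ring theory, shows this.

\begin{example}\label{tri}
Let $E$ be a separable, infinite-dimensional Banach space, and let $A$ consist of the matrices
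$$
\begin{pmatrix}\alpha&\xi\\0&\beta\end{pmatrix}\quad(\alpha,\beta\in\C,\ \xi\in E)\,,
$$
with norm $\max\{|\alpha|,|\beta|\}+\nm\xi$. Then $A$ is a separable, unital Banach algebra. We identify $E$ with the corner of $A$, and let $p$ be the matrix with $\alpha=0$, $\xi=0$, and $\beta=1$.

We \emph{claim} that $A$ is left coherent. Take $a\in A^m$, and let $\beta_i$ be the lower diagonal entry of $a_i$. The corner entries of the $a_i$ span a finite-dimensional space $E_0$. Write $E=E_0\oplus E_1$, and let $A_0$ be the subalgebra of matrices with $\xi\in E_0$. Each $y\in A^m$ has the form $y_0+(\xi_1,\dots,\xi_m)$, where $y_0\in A_0^m$ and $\xi_i\in E_1$, and $y\cdot a=0$ if and only if both $y_0\cdot a=0$ and $\sum\beta_i\xi_i=0$. In that case, $(\xi_1,\dots,\xi_m)$ is a finite sum of tuples $\xi(\lambda_1p,\dots,\lambda_mp)$, where $\xi\in E_1$, $\lambda_i\in\C$, and $\sum\lambda_i\beta_i=0$. Each such tuple $(\lambda_1p,\dots,\lambda_mp)$ is itself a relation. Thus the relations that lie in the finite-dimensional space $A_0^m$ generate all the others.\qed
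\end{example}

The algebra in this example is finite dimensional modulo a nilpotent radical. We expect that this is the only way in which the theorem can fail, but we have not proved it.

\medskip
\noindent{\bf Conjecture} \emph{Let $A$ be a separable, unital, left coherent Banach algebra. Then $\operatorname{rad}A$ is nilpotent and has finite codimension in $A$.}

\section{The commutative case}

\subsection{Finitely-generated ideals}
For ideals $I$ and $J$ in a commutative, unital algebra $A$, we set
$$
(J:I)=\{x\in A:xI\subset J\}\,.
$$
We shall use two standard algebraic facts.

First, if $A$ is coherent and $I$ and $J$ are finitely generated, then so is $(J:I)$. Indeed, each ideal $(J:Ax)$ is a projection of a module of relations, and $(J:I)$ is a finite intersection of such ideals.

Second, for a non-zero, commutative, unital ring $R$ and $r\in\N$, there is no injective module homomorphism from $R^{r+1}$ to $R^r$ \cite[\S1D]{La}.

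\begin{theorem}\label{closed}
Let $A$ be a separable, commutative, unital Banach algebra which is coherent. Then each finitely-generated ideal in $A$ is closed.
\end{theorem}

\begin{proof}
Let $J=\langle a\rangle$, where $a\in A^m$, and assume that $J\neq\overline J$. Then $I=(J:\overline J)$ is a proper ideal, and so the ring $R=A/I$ is not zero.

Take $k\in\N$, and apply Theorem \ref{generic} with $V=\M_{k,m}(A)$. In this case, $Va=J^{(k)}$, so that $B=\overline J^{\,(k)}$ and $X=I^{(k)}$. Thus $I^{(k)}$ is finitely generated, and there exists $h\in\overline J^{\,(k)}$ such that
\begin{equation}\label{free}
\{x\in A^k:x\cdot h\in J\}=I^{(k)}\,.
\end{equation}

The case where $k=1$ shows that $I$ is finitely generated. Hence $N=(J:I)/J$ is a finitely-generated $R$-module, and so there is a surjective homomorphism $R^r\to N$ for some $r\in\N$.

Now take $k=r+1$, and let $h$ be as in (\ref{free}). Since $\overline J\subset(J:I)$, the map $x\mapsto x\cdot h+J$ takes $A^k$ into $N$. By (\ref{free}), it induces an injective homomorphism $R^{r+1}\to N$. As $R^{r+1}$ is free, this lifts to a homomorphism $R^{r+1}\to R^r$, which is again injective. This is impossible, and so $J$ is closed.
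\end{proof}

\subsection{The main theorem}
The next lemma uses neither separability nor coherence.

\begin{lemma}\label{principal}
Let $A$ be a commutative, unital Banach algebra in which each principal ideal is closed. Then each element of $A$ has finite spectrum, and each element of $\operatorname{rad}A$ is nilpotent.
\end{lemma}

\begin{proof}
Take $a\in A$, set
$$
Z=\{z\in A:a^nz=0\text{ for some }n\in\N\}\,,
$$
and set $H=\overline Z$. We \emph{claim} that $a^NH=\{0\}$ for some $N\in\N$.

For $j\in\N$, let $H_j$ be the set of those $b\in H$ such that each $v\in Ab$ has the form $yb$ with $\nm y\leq j\nm v$. By the open mapping theorem, these sets cover $H$. By Baire's theorem, some $\overline{H_j}$ has an interior point $b_0$ relative to $H$, and we may suppose that $b_0\in Z$, say $a^nb_0=0$. Take $h\in H$. For each small $\varepsilon>0$, there exists $h_\varepsilon\in H$ such that $\nm{h_\varepsilon-h}<\varepsilon$ and $b_\varepsilon=b_0+\varepsilon h_\varepsilon\in H_j$. Now $a^nh_\varepsilon=\varepsilon^{-1}a^nb_\varepsilon\in Ab_\varepsilon$, and so
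$$
a^nh_\varepsilon=y_\varepsilon b_\varepsilon\,,\quad\text{where}\quad\nm{y_\varepsilon}\leq j\nm{a^nh_\varepsilon}\,.
$$
The elements $y_\varepsilon$ remain bounded as $\varepsilon\to0$, and so $a^nh=\lim y_\varepsilon b_0$. Thus $a^{2n}h=0$, and the claim holds with $N=2n$.

Set $Y=Aa^N$, a closed ideal. If $ya^N\in Z$, then $y\in Z$, and so $ya^N=0$; thus $Y\cap Z=\{0\}$. It follows that the operator $L$ of multiplication by $a$ on $Y$ is injective. Its range $Aa^{N+1}$ is closed, and so $L$ is bounded below.

Suppose that $0$ lies on the frontier of $\sigma(a)$. Then $L$ is also a limit of invertible operators on $Y$, and so $L$ is invertible. For each $x\in A$, there is therefore $y\in Y$ with $a^Nx=a^Ny$, and so $A=Y\oplus Z$. Multiplication by $a$ is invertible on $Y$ and nilpotent on $Z$, and hence $0$ is isolated in $\sigma(a)$. If, further, $a\in\operatorname{rad}A$, then $L$ is quasi-nilpotent as well as invertible, so that $Y=\{0\}$ and $a^N=0$.

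Applying this to $a-\mu1$, we see that each point $\mu$ of the frontier of $\sigma(a)$ is isolated in $\sigma(a)$. The frontier is thus finite, and so $\sigma(a)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{closed}, Lemma \ref{principal} applies to $A$. A semisimple Banach algebra in which each spectrum is finite is finite dimensional \cite{Ka}, and so $A$ has only finitely many maximal ideals. A Banach algebra in which each element is nilpotent is a nilpotent algebra \cite{Gr}, and so $(\operatorname{rad}A)^N=\{0\}$ for some $N\in\N$.

Let $M$ be a maximal ideal in $A$, and choose $y\in A\setminus M$ which belongs to all the other maximal ideals. Then $My\subset\operatorname{rad}A$, and so $M^Ny^N=\{0\}$, although $y^N\neq0$. Let $j\in\N$ be minimal with $M^jy^N=\{0\}$, and take a non-zero element $s$ of $M^{j-1}y^N$, where $M^0=A$. The annihilator of $s$ is a proper ideal containing $M$, and so it is equal to $M$. Since $A$ is coherent, $M$ is finitely generated.

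By Theorem \ref{FT}, $A$ is finite dimensional.
\end{proof}

Together with the theorem of Chase, this gives the following result.

\begin{corollary}
Let $A$ be a separable, infinite-dimensional, commutative, unital Banach algebra. Then some product of flat $A$-modules is not flat. In the case where $A$ is an integral domain, there are two finitely-generated ideals in $A$ whose intersection is not finitely generated.\qed
\end{corollary}

Example \ref{tri} dealt with commutativity. We note finally that the other hypotheses of Theorem \ref{main} are also needed.

\begin{example}
The algebra $\ell^\infty$ is coherent. For take $a\in(\ell^\infty)^m$, and, for each $n\in\N$, let $P(n)$ be the matrix, acting on row vectors, of the orthogonal projection of $\C^m$ onto $\{y:y\cdot a(n)=0\}$. The $m$ rows of $P$ belong to $(\ell^\infty)^m$ and generate the module of relations of $a$. Thus separability cannot be omitted, and the algebra $H^\infty(\D)$ shows that this is so even for integral domains \cite{MR}.

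The algebra $\C[[X]]$ of formal power series is a separable, Noetherian Fr\'echet algebra, and $\C[X]$, with the uniform norm on $\D$, is a separable, Noetherian normed algebra. Thus `Banach' cannot be replaced by either `Fr\'echet' or `normed'.\qed
\end{example}

\end{document}
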